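\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Prob}{Problem}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathcal P}
\newcommand{\OS}{\mathcal O_S}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title{The square-root bound for multiplicities\\ in the length spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a hyperbolic surface of finite area has $O(e^{(1/2+\eps)\ell})$ closed geodesics of any given length $\ell$. The exponent is attained by arithmetic surfaces; the prime geodesic theorem gives only $3/4$. The corresponding square-root bound is obtained for hyperbolic 3-manifolds of finite volume and for convex cocompact groups. The proof depends on Vojta's height inequality, a proof of which was announced in December 2026.

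\noindent\textbf{Bibliography:} 21 titles.

\noindent\textbf{Key words:} closed geodesic, length spectrum, multiplicity, trace, height, Vojta's inequality.
\end{abstract}

\section{History of the problem}

Let $\Gamma\subset\SL(\C)$ be a non-elementary discrete group of one of three kinds: a lattice in $\SL(\R)$, a lattice in $\SL(\C)$, or a convex cocompact group. Its critical exponent $\delta$ equals $1$ in the first case and $2$ in the second. An element $\gamma$ is \emph{loxodromic} if it has an eigenvalue $\lambda$ with $|\lambda|>1$, and its \emph{length} is then $\ell(\gamma)=2\log|\lambda|$. Conjugacy classes of such elements represent the closed geodesics of the quotient space. We study the multiplicity
$$
m(\ell)=\#\{\text{conjugacy classes of }\gamma\in\Gamma:\ \ell(\gamma)=\ell\}.
$$
There are $e^{(\delta+o(1))L}$ classes of length at most $L$.

Randol \cite{Ra} proved that $m(\ell)$ is unbounded on every closed hyperbolic surface, and Masters \cite{Mas} did the same in dimension three. For groups such as $\SL(\Z)$ and $\SL(\Z[i])$, integrality of the traces forces the mean multiplicity up to $e^{\delta\ell/2}/\ell$; see \cite{LS,Mk}. Exponential growth also occurs on some non-arithmetic surfaces. This was observed by Bogomolny and Schmit \cite{BS} and proved for a class of semi-arithmetic surfaces in \cite{BCDT}. These results raise the question of how large the multiplicities can be.

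\begin{Prob}\label{prob}
Is the arithmetic rate the largest possible? That is, does $m(\ell)\le e^{(\delta/2+o(1))\ell}$ hold for every $\Gamma$?
\end{Prob}

The general upper bounds that I know in the literature come from the prime geodesic theorem, whose error term bounds the jumps of the counting function. This approach is discussed by Hashimoto \cite{Ha}.

\begin{Th}[see \cite{Ha,Sa}]\label{old}
For lattices in $\SL(\R)$ one has $m(\ell)\ll e^{3\ell/4}$. For lattices in $\SL(\C)$ one has $m(\ell)\ll e^{(5/3+\eps)\ell}$.
\end{Th}

For convex cocompact surfaces, Naud's theorem \cite{Na} gives in the same way some exponent below $\delta$.

Our approach is Diophantine. It uses the following case of Vojta's Main Conjecture \cite[Conjecture 3.4.3]{Vo}, in which the ground field is $\Q$ and the divisor is empty. A proof of the conjecture was announced in \cite[Theorem A]{OAI}.

\begin{Th}[Vojta's inequality]\label{vojta}
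Let $V$ be a smooth projective variety over $\Q$, with canonical divisor $K_V$ and an ample divisor $A$, and let $\eta>0$. Then
$$
h_{K_V}(P)\le\eta\,h_A(P)+O(1)
$$
for all $P\in V(\Q)$ outside a proper Zariski closed subset.
\end{Th}

This inequality has already been applied to lattice points on circles \cite{arcs,torus}.

\section{Main results}

We answer Problem \ref{prob} in the affirmative.

\begin{Th}\label{main}
For every $\Gamma$ as above and every $\eps>0$,
$$
m(\ell)\ll_{\Gamma,\eps} e^{(\delta/2+\eps)\ell}.
$$
\end{Th}

Thus the exponents $3/4$ and $5/3$ of Theorem \ref{old} become $1/2$ and $1$. The optimal bound for every moment follows.

\begin{Th}\label{moments}
For every $k\ge1$ and $\eps>0$,
$$
\sum_{\ell\le L}m(\ell)^k\ll_{\Gamma,k,\eps}e^{((k+1)\delta/2+\eps)L}.
$$
\end{Th}

\begin{Rem}
Both exponents are sharp. If the traces of a lattice lie in $\Z$ (dimension two) or in $\Z[i]$ (dimension three), there are only $O(e^{\delta L/2})$ distinct lengths up to $L$. The pigeonhole principle and H\"older's inequality then give matching lower bounds. Quaternion orders provide cocompact lattices of this kind.
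\end{Rem}

\begin{Rem}
I have not verified the proof in the preprint \cite{OAI}. What is proved below is that Theorem \ref{vojta} implies Theorems \ref{main} and \ref{moments}. The inequality is used once, in Lemma \ref{jac}. The constants obtained are ineffective.
\end{Rem}

The idea is that a closed geodesic of given length is nearly determined by one of its halves. With one half fixed, the other is an integer point on a quadric surface. We show that there are few such points unless their tangent planes contain short integer vectors. Short vectors do occur, so we rotate the two cutting points around the geodesic. Either the short vector disappears at some moment, or it produces a rational fixed point, and that case is elementary.

\section{Acknowledgements}

Several ideas are borrowed. Splitting a matrix product into blocks of prescribed size is the starting point of Bourgain and Kontorovich \cite{BK}. For $\SL(\Z)$, an averaged form of the principle that half a geodesic determines the whole is Linnik's basic lemma; see \cite{ELMV}. Lemma \ref{balanced} is a relative of the problem of Bourgain and Rudnick \cite{BR} on lattice points in spherical caps. The use of high fibre powers to make a Diophantine statement uniform in a family goes back to Caporaso, Harris and Mazur \cite{CHM}. The closest applications of Vojta's inequality that I know are \cite{arcs,torus}.

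\section{Notation}

Implied constants may depend on $\Gamma$, on $\eps$ and on the auxiliary data fixed below, but never on $\ell$ or $X$. We use the upper half-space model with distance $d$ and base point $o=(0,1)$. The \emph{displacement} of $g\in\SL(\C)$ is $d(o,go)$. The entries of $g$ are $O(e^{d(o,go)/2})$, and $\Gamma$ has $O(e^{(\delta+\eps)R})$ elements of displacement at most $R$.

For a place $v$ of a number field $K$, the absolute value $|\cdot|_v$ extends the standard one on $\Q$, and $n_v=[K_v:\Q_v]/[K:\Q]$. For a nonzero vector $x$ over $K$ put
$$
\|x\|_v=\max_i|x_i|_v,\qquad H(x)=\prod_v\|x\|_v^{n_v}\ge1 .
$$
Matrices of size $2\times2$ are treated as vectors in $K^4$, and $x\wedge y$ is the vector of minors $x_iy_j-x_jy_i$. For a finite set $S$ of places containing the infinite ones, $\OS$ is the ring of $S$-integers.

\section{Closed geodesics and words}

Let $\Sigma$ be a finite subset of $\SL(\C)$. A \emph{$\Sigma$-path for $\gamma$, of period $n$}, is a sequence $(w_i)_{i\in\Z}$ with
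$$
w_i^{-1}w_{i+1}\in\Sigma,\qquad w_{i+n}=\gamma w_i .
$$
A \emph{cut} is a pair $(i,j)$ with $i\le j\le i+n$. Its \emph{arc} is $w_i^{-1}w_j$, and the \emph{opposite} cut is $(j,i+n)$. A \emph{half-turn} is a finite sequence of cuts leading from some cut to its opposite, in which each step increases one of the two indices by $1$.

\begin{Le}\label{coding}
There is a finite set $\Sigma\subset\SL(\C)$, with $\Gamma\subset\langle\Sigma\rangle$, which has the following property. For every $\ell\ge2$ there are sets $\mathcal F,\mathcal G\subset\langle\Sigma\rangle$ with
$$
|\mathcal F|\ll\ell,\qquad |\mathcal G|\ll e^{(\delta/2+\eps)\ell},
$$
such that each $\gamma\in\Gamma$ of length $\ell$ has
\begin{enumerate}
\item[(a)] a $\Sigma$-path of period $n\ll\ell$ with all terms in $\Gamma\mathcal F$;
\item[(b)] a half-turn on this path for which the arcs of all cuts, and of their opposites, lie in $\mathcal G$.
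\end{enumerate}
\end{Le}

\begin{proof}
Parametrize the axis of $\gamma$ by arc length, so that $\gamma c(\tau)=c(\tau+\ell)$. We construct the $w_i$ together with non-decreasing times $\tau_i$ such that
\begin{equation}\label{track}
d(w_io,c(\tau_i))\ll1,\qquad \tau_{i+n}=\tau_i+\ell .
\end{equation}
It suffices to do this over one period.

If $\Gamma$ is convex cocompact, the axis stays within bounded distance of $\Gamma o$. We choose $O(\ell)$ times with gaps at most $1$, and elements $w_i\in\Gamma$ satisfying \eqref{track}. By discreteness the ratios $w_i^{-1}w_{i+1}$ lie in a fixed finite set.

Suppose that $\Gamma$ is a lattice with cusps. In the Fuchsian case we work inside the invariant plane. Put
$$
U(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
D=\begin{pmatrix}2&0\\0&1/2\end{pmatrix},\qquad DU(x)D^{-1}=U(4x).
$$
Choose finitely many matrices $\kappa$ such that the points $\kappa\infty$ represent the cusps. The set $\Lambda_\kappa=\{x:\kappa U(x)\kappa^{-1}\in\Gamma\}$ is a lattice of rank $\delta$. Fix a $\Gamma$-invariant family of horoballs at the cusps, at mutual distances at least $1$. Outside the horoballs we proceed as before.

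Consider an excursion of the axis into a horoball. For suitable $h\in\Gamma$, $\kappa$ and $x\in\Lambda_\kappa$, it begins within $O(1)$ of $h\kappa o$ and ends within $O(1)$ of $h\kappa U(x)o$. Expand the coordinates of $x$ in base $4$. This gives $x=\sum_{r=0}^k4^rx_r$ with bounded $x_r\in\Lambda_\kappa$ and $4^k\asymp1+|x|$. The excursion lasts $2k\log4+O(1)$. With $y_r=\sum_{s\ge r}4^sx_s$, assign to it the matrices
\begin{equation}\label{exc}
h\kappa D^r\quad(r=0,\dots,k),\qquad h\kappa U(y_r)D^r\quad(r=k,\dots,0),
\end{equation}
in this order and at equally spaced times. After applying $(h\kappa)^{-1}$, the corresponding points are $(0,4^r)$ and $(y_r,4^r)$, where $|x-y_r|\ll4^r$. Hence \eqref{track} holds.

The consecutive ratios in \eqref{exc} are $D$, $U(x_k)$ and $D^{-1}U(x_r)$, and the first and last terms lie in $\Gamma\kappa$. So all ratios along the path again lie in a fixed finite set. We obtain $\Sigma$ by adding generators of $\Gamma$, the matrices $\kappa$, and $D$. This proves (a), with $\mathcal F$ consisting of $1$ and the $\kappa D^r$, $0\le r\ll\ell$.

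The gaps $\tau_{i+1}-\tau_i$ are at most some constant $C$. Choose $j_0\in[0,n]$ with $|\tau_{j_0}-\tau_0-\ell/2|\le C$, and move from $(0,j_0)$ to $(j_0,n)$ as follows. Increase $i$ if $\tau_j-\tau_i\ge\ell/2$, and increase $j$ otherwise. Once an index has reached its final value, increase the other one. All cuts of this half-turn, and their opposites, satisfy
\begin{equation}\label{half}
|\tau_j-\tau_i-\ell/2|\le C .
\end{equation}

It remains to count the arcs satisfying \eqref{half}. An arc within one excursion \eqref{exc} has the form $D^{-r}U(y)D^{r'}$ with $y\in4^{r'}\Lambda_\kappa$. It therefore equals $D^sU(z)$ with $s\in\Z$ and $z\in\Lambda_\kappa$. If its displacement is at most $R$, then $|s|\ll1+R$. Also $|z|\ll e^R$, since $z$ is the product of two entries. So there are $O(e^{(\delta+\eps)R})$ such arcs.

A general arc is a product of at most three consecutive arcs. The outer two lie within single excursions. The middle one lies in $\kappa^{-1}\Gamma\kappa'$, where $\kappa$ or $\kappa'$ may be replaced by $1$. By \eqref{track} and \eqref{half}, the three displacements sum to at most $\ell/2+O(1)$. Summing over their integer parts gives $O(\ell^3e^{(\delta+\eps)\ell/2})$ possible arcs, which proves (b).
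\end{proof}

\section{Passage to a number field}

We need the following stability theorem. Let $\Gamma_0\subset\SL(\C)$ be torsion-free, non-elementary and geometrically finite. Then every homomorphism $\Gamma_0\to\SL(\C)$ that is sufficiently close to the inclusion and preserves the traces of parabolic elements is injective and takes loxodromic elements to loxodromic elements. This is due to Marden \cite[\S9]{Mar}. For lattices in $\SL(\C)$ it follows from local rigidity \cite{We,GR}.

\begin{Le}\label{spec}
There are a number field $K\subset\C$, a finite set of places $S$ and a homomorphism $\varphi:\langle\Sigma\rangle\to\SL(\OS)$ such that
\begin{enumerate}
\item[(a)] the kernel of $\varphi$ on $\Gamma$ is finite;
\item[(b)] for each $\ell\ge2$, the traces $\tr\varphi(\gamma)$ with $\gamma\in\Gamma$ and $\ell(\gamma)=\ell$ differ from $\pm2$ and take $\ell^{O(1)}$ values.
\end{enumerate}
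\end{Le}

\begin{proof}
Let $\mathcal R\subset\C$ be the ring generated by the entries of $\Sigma$ and their complex conjugates. Its field of fractions is generated by a transcendence basis $z^0\in\C^s$ and one element algebraic over $\Q(z^0)$. That element is a simple root of its minimal polynomial. By the implicit function theorem, for $z$ in a small ball $\mathcal B$ about $z^0$ we obtain ring homomorphisms $\varphi_z:\mathcal R\to\C$, with $\varphi_{z^0}$ the inclusion. Each function $z\mapsto\varphi_z(r)$ is holomorphic and algebraic over $\Q(z)$.

By Selberg's lemma, $\Gamma$ has a torsion-free subgroup $\Gamma_0$ of finite index. Ring homomorphisms preserve the traces $\pm2$, so the stability theorem applies to $\Gamma_0$ and to its complex conjugate. After shrinking $\mathcal B$, each $\varphi_z$ has finite kernel on $\Gamma$. Moreover $\varphi_z(\gamma)$ and $\varphi_z(\bar\gamma)$ are loxodromic whenever $\gamma\in\Gamma$ is, because a power of $\gamma$ lies in $\Gamma_0$.

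Let $\lambda_\gamma(z)$ and $\lambda'_\gamma(z)$ be the eigenvalues of modulus greater than $1$ of these two matrices, and put $\mu_\gamma=\lambda_\gamma\lambda'_\gamma$. This function is holomorphic on $\mathcal B$ and algebraic over $\Q(z)$, and $\mu_\gamma(z^0)=e^{\ell(\gamma)}$. A nonzero function of this kind satisfies an equation over $\Q[z]$ with nonzero constant term, so it cannot vanish at $z^0$. Applying this to differences, we see that the function $\mu_\gamma$ depends only on $\ell(\gamma)$.

Fix $z\in\mathcal B$ with algebraic coordinates, put $\varphi=\varphi_z$, and choose $K$ and $S$ with $\varphi(\mathcal R)\subset\OS$. Only the number of traces remains to be estimated.

Fix $\ell$, and hence the number $\mu=\lambda_\gamma\lambda'_\gamma$. An automorphism of $\overline\Q$ over $K(\mu)$ replaces each factor by itself or by its inverse, and preserves the product. Both factors have modulus greater than $1$, so both are fixed. Thus $\lambda_\gamma$ lies in $K(\mu)$, a field of degree at most $4$ over $K$.

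The number $\lambda_\gamma$ is a unit outside $S$. By Lemma \ref{coding}(a), $\varphi(\gamma)$ is conjugate to a product of $O(\ell)$ elements of $\varphi(\Sigma)$. Hence $\log|\lambda_\gamma|_w=O(\ell)$ at each of the at most $4|S|$ places $w$ of $K(\mu)$ above $S$. If two such units have the same integer parts of all these logarithms, their ratio has bounded height and degree. By Northcott's theorem there are $O(1)$ such ratios. So $\lambda_\gamma$ takes $O(\ell^{4|S|})$ values.
\end{proof}

\section{General estimates for the number of integer points}

We first express Vojta's inequality in terms of Jacobians.

\begin{Le}\label{jac}
Let $E$ be the function field of a geometrically irreducible variety of dimension $q$ over $\Q$, and let $\omega$ be a nonzero rational $q$-form. Suppose that finitely many representations
$$
\omega=J\,df_1\wedge\dots\wedge df_q,\qquad J,f_i\in E,
$$
are given. Then $E$ has a smooth projective model $V$ such that, for every ample $A$ and every $\eta>0$,
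$$
\sum_v\min\Bigl(\log|J(P)|_v+2\sum_i\log^+|f_i(P)|_v\Bigr)\ge-\eta\,h_A(P)-O(1)
$$
for all $P\in V(\Q)$ outside a proper closed subset. Here $v$ runs over the places of $\Q$, and the minimum is over the given representations.
\end{Le}

\begin{proof}
By resolution of singularities, choose $V$ on which all the $f_i$ are morphisms to $\mathbb P^1$, and take $K_V=\operatorname{div}\omega$. The form $df_i$ has polar divisor at most $2(f_i)_\infty$. So for each representation the divisor
$$
K_V-\operatorname{div}J+2\sum_i(f_i)_\infty
$$
is effective. The local heights of an effective divisor are bounded below by constants $-C_v$, almost all zero \cite[Chapter 2]{BG}. Writing $\lambda_v$ for the local heights of $K_V$, we obtain, away from the supports,
$$
\log|J(P)|_v+2\sum_i\log^+|f_i(P)|_v\ge-\lambda_v(P)-C_v .
$$
Take the minimum, sum over $v$ and apply Theorem \ref{vojta}.
\end{proof}

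Let $\PP\subset\Q^r$ and $x\in\PP$. Call $y\in\Q^r$ \emph{tangent to $\PP$ at $x$} if $\sum_iy_i\,\partial_iQ(x)=0$ for every rational polynomial $Q$ of degree at most $2$ that vanishes on $\PP$. A vector tangent to a subset of $\PP$ is tangent to $\PP$.

\begin{Th}\label{tangent}
For every $r\ge1$ and $\eps>0$ there is a number $B$ with the following property. Let $M_1,\dots,M_r\le X$ be positive integers, and let $\PP\subset\Z^r$ consist of more than $B$ points of the box $|x_i|\le M_i$. Then some nonzero $y\in\Z^r$ with $|y_i|\le X^\eps M_i$ for all $i$ is tangent to $\PP$ at one of its points.
\end{Th}

\begin{proof}
Suppose that there are counterexamples $(\PP_\nu,M_{i,\nu},X_\nu)$ with $|\PP_\nu|\to\infty$. Then $X_\nu\to\infty$. Fix a non-principal ultrafilter on the indices $\nu$; the words ``almost all'' refer to it. Let $\K$ be the ultrapower of $\Q$. The sequences define elements $M_i\in\K$ and an infinite set $\PP\subset\K^r$.

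\emph{Choice of a variety.} Let $Z$ be an absolutely irreducible component, of dimension $e\ge1$, of the Zariski closure of $\PP$. Then $\PP\cap Z$ is dense in $Z$. In any bounded degree, the polynomials vanishing on $Z$ are those vanishing on a certain finite subset of $\PP\cap Z$. Hence $Z$ is defined over a field $F\subset\K$ generated by the $M_i$ and the coordinates of finitely many points of $\PP$. Choose a transcendence basis $u_1,\dots,u_s$ of $F$ among these generators. Then choose an integer $k$ with $(2s+2)/k<\eps$.

Choose successively $x_1,\dots,x_k\in\PP\cap Z$ so that $x_j$ is a generic point of $Z$ over $F(x_1,\dots,x_{j-1})$. This imposes countably many inequations on $x_j$. Any finitely many can be satisfied, by density. All can be satisfied at once, by countable saturation of the ultraproduct.

The field $E=F(x_1,\dots,x_k)$ has transcendence degree $s+ke$. Since $\Q$ is algebraically closed in $\K$, it is the function field of a geometrically irreducible variety.

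\emph{Choice of a form.} Let $T_j$ be the tangent space of $Z$ at the smooth point $x_j$. Let $\Delta_{j,I}\in E$ be its Pl\"ucker coordinates, indexed by the $e$-element sets $I\subset\{1,\dots,r\}$ and normalized by $\Delta_{j,I_0}=1$ for a suitable $I_0$. Write
$$
du=du_1\wedge\dots\wedge du_s,\qquad dx_j^I=\bigwedge_{i\in I}dx_{j,i},\qquad M_I=\prod_{i\in I}M_i .
$$
Modulo differentials of elements of $F$ we have $dx_j^I=\Delta_{j,I}\,dx_j^{I_0}$. Those differentials, including the $dM_i$, are annihilated by the wedge product with $du$. So for any $I_1,\dots,I_k$ with all $\Delta_{j,I_j}\ne0$, the nonzero form $\omega=du\wedge\bigwedge_jdx_j^{I_0}$ satisfies
\begin{align}
\omega&=\prod_j\frac1{\Delta_{j,I_j}}\cdot du\wedge\bigwedge_jdx_j^{I_j},\label{fin}\\
\omega&=\prod_j\frac{M_{I_j}}{\Delta_{j,I_j}}\cdot du\wedge\bigwedge_j\bigwedge_{i\in I_j}d\Bigl(\frac{x_{j,i}}{M_i}\Bigr).\label{inf}
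\end{align}

\emph{Application of Lemma \ref{jac}.} Take the model $V$ for these representations. The inclusion $E\subset\K$ is a point of $V(\K)$ lying over the generic point of $V$. It is represented by points $P_\nu\in V(\Q)$, almost all of which avoid any given proper closed subset. For each $f\in E$, the value $f(P_\nu)$ is the $\nu$-th component of $f$ for almost all $\nu$.

The generators of $E$ have integer components of size at most $X_\nu$, so $h_A(P_\nu)\ll\log X_\nu$. Choose $\eta$ so that $\eta h_A(P_\nu)\le\log X_\nu$. We now work with the $\nu$-th components and omit $\nu$.

At a prime $p$ use \eqref{fin}, with $I_j$ maximizing $|\Delta_{j,I}|_p$. All the functions under the differentials take integer values. At infinity use \eqref{inf}, with $I_j$ maximizing $|\Delta_{j,I}|/M_I$. Here $|x_{j,i}/M_i|\le1$ and $|u_i|\le X$. For almost all $\nu$ the lemma gives
$$
\sum_{j=1}^k\log\mathcal D_j\le(2s+2)\log X,\qquad
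\mathcal D_j=\max_I\frac{|\Delta_{j,I}|}{M_I}\cdot\prod_p\max_I|\Delta_{j,I}|_p .
$$
Up to a factor bounded in terms of $r$, the number $\mathcal D_j$ is the covolume of the lattice $T_j\cap\Z^r$ after the $i$-th coordinate is divided by $M_i$. For some $j$ it is at most $X^{(2s+2)/k}$. Since $X\to\infty$, Minkowski's theorem gives a nonzero $y\in T_j\cap\Z^r$ with $|y_i|\le X^\eps M_i$.

Finally, for each $j$ and almost all $\nu$, every vector of $T_j$ is tangent to $\PP_\nu$ at $x_j$. Otherwise the offending polynomials would define a polynomial of degree at most $2$ over $\K$ which vanishes on $\PP$ but whose differential does not vanish on $T_j$. This is impossible, because such a polynomial vanishes on $Z$. The vector $y$ therefore contradicts the choice of $\PP_\nu$.
\end{proof}

\begin{Cor}\label{count}
Let $\Lambda$ be a lattice in an $r$-dimensional normed space, and suppose that its nonzero vectors have norm at least $1/X$, where $X\ge2$. Let $\PP\subset\Lambda$ lie in the unit ball. Suppose that every nonzero vector of $\Lambda$ tangent to $\PP$ at some point has norm at least $c>0$. Then $|\PP|\ll_{r,c,\eps}X^\eps$.
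\end{Cor}

\begin{proof}
Choose a reduced basis $e_i$ of $\Lambda$, so that $\|\sum y_ie_i\|\asymp_r\max|y_i|\,\|e_i\|$. Put $\theta=c'X^{-\eps}$ with $c'=c'(r,c)$ small. Split $\PP$ into $O(\theta^{-r})$ parts of diameter at most $\theta$, and translate one part so that it contains $0$.

The coordinates of its points are bounded by $M_i=\lfloor C_r\theta/\|e_i\|\rfloor\le X$. Discard the coordinates with $M_i=0$. If the part has sufficiently many points in terms of $r$ and $\eps$, Theorem \ref{tangent} gives a tangent vector of norm $O_r(\theta X^\eps)<c$, a contradiction. Hence $|\PP|\ll X^{r\eps}$, and $\eps$ is arbitrary.
\end{proof}

\section{Pairs of matrices and their short vectors}

From now on $K$, $S$ and $\varphi$ are as in Lemma \ref{spec}. Let $y^*$ be the adjugate of a matrix $y\in M_2(K)$, and put
$$
\langle x,y\rangle=\tr(xy^*)=x_{11}y_{22}-x_{12}y_{21}-x_{21}y_{12}+x_{22}y_{11}.
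$$
This form is invariant under adjugation and under left and right multiplication by $\SL(K)$. Also $\langle x,x\rangle=2\det x$.

By a \emph{pair} we mean $(a,b)\in\SL(\OS)^2$ with $\langle a,b\rangle\ne\pm2$. In particular $a\wedge b\ne0$. To a pair we attach the plane
$$
T(a,b)=\{Y\in M_2(K):\langle Y,a\rangle=\langle Y,b\rangle=0\}
$$
and the height $N(Y)=\prod_vN_v(Y)^{n_v}$, where
$$
N_v(Y)=\max\Bigl(\|Y\|_v,\ \frac{\|a\|_v\|Y\wedge b\|_v}{\|a\wedge b\|_v},\ \frac{\|b\|_v\|Y\wedge a\|_v}{\|a\wedge b\|_v}\Bigr).
$$
The last two terms matter at places where $a$ and $b$ are nearly parallel. By the product formula, $N(Y)$ depends only on the line $KY$. Put $c_v=3$ for infinite $v$ and $c_v=1$ for finite $v$.

\begin{Le}\label{norms}
(a) For every $Y$ and every $v$,
$$
N_v(Y)\le c_v\|a\|_v\max\Bigl(\frac{\|Y\|_v}{\|a\|_v},\frac{\|Y\wedge b\|_v}{\|a\wedge b\|_v}\Bigr).
$$
(b) If $Y,Y'\in T(a,b)$ are linearly independent, then $H(a)H(b)\le3N(Y)N(Y')$.
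\end{Le}

\begin{proof}
For any vectors $x,y,z$ we have
\begin{equation}\label{three}
\|z\|_v\|x\wedge y\|_v\le c_v\max\bigl(\|x\|_v\|y\wedge z\|_v,\ \|y\|_v\|x\wedge z\|_v\bigr).
\end{equation}
To see this, let $z_k$ be a largest coordinate of $z$ and use the identity
$$
z_k\,x\wedge y=x_k\,z\wedge y+(z_kx-x_kz)\wedge y .
$$
Part (a) follows from \eqref{three} with $(x,y,z)=(Y,a,b)$. Taking $(x,y,z)=(Y,Y',b)$ gives
$$
\|a\|_v\|b\|_v\|Y\wedge Y'\|_v\le c_vN_v(Y)N_v(Y')\|a\wedge b\|_v .
$$
The matrix of $\langle\cdot,\cdot\rangle$ is a signed permutation matrix. So a plane and its orthogonal complement have the same Pl\"ucker coordinates up to order, signs and a common factor. Thus $H(Y\wedge Y')=H(a\wedge b)$, and the product over $v$ gives (b).
\end{proof}

Let $c_0<16^{-|S|}$ be a small positive constant, to be fixed in the next proof. Call a nonzero $Y\in T(a,b)$ \emph{short} if
$$
N(Y)^2<c_0H(a)H(b).
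$$
By Lemma \ref{norms}(b), any two short vectors are proportional. Call the pair \emph{balanced} if it has no short vector, and \emph{degenerate} if it has a short vector of determinant $0$.

Adjugation permutes the coordinates up to sign. So $Y$ is short for $(a,b)$ exactly when $Y^*$ is short for $(b^*,a^*)$. In particular both properties pass from $(a,b)$ to $(b^*,a^*)$.

Let $(w_i)$ be a $\varphi(\Sigma)$-path in $\SL(\OS)$, of period $n$, for a matrix $\gamma$ with $\tr\gamma\ne\pm2$. To the cut $(i,j)$ we attach the pair
\begin{equation}\label{pair}
a=w_j^{-1}\gamma w_i=w_j^{-1}w_{i+n},\qquad b=w_j^{-1}w_i .
\end{equation}
Then $\langle a,b\rangle=\tr\gamma$ and $T(a,b)=w_j^{-1}T(\gamma,1)w_i$. The opposite cut has the pair $(b^*,a^*)$.

\begin{Le}\label{turn}
Every half-turn contains a cut whose pair is balanced or degenerate.
\end{Le}

\begin{proof}
Suppose that no cut is balanced. At each cut write a short vector as $w_j^{-1}Zw_i$ with $Z\in T(\gamma,1)$.

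One step multiplies $a$, $b$ and $w_j^{-1}Zw_i$ on the same side by the same element of $\varphi(\Sigma)^{\pm1}$. This linear map and its exterior square have bounded distortion at the places of $S$ and are isometries elsewhere. So $H(a)$, $H(b)$ and $N(w_j^{-1}Zw_i)$ change by bounded factors. If $c_0$ is small enough in terms of $\varphi(\Sigma)$, Lemma \ref{norms}(b) shows that the matrices $Z$ at consecutive cuts are proportional. Thus one matrix $Z$ serves for the whole half-turn.

Let $(i,j)$ be the first cut. The last cut $(j,i+n)$ then has the short vector $w_i^{-1}\gamma^{-1}Zw_j$. It also has the short vector $(w_j^{-1}Zw_i)^*$, which equals $-w_i^{-1}Zw_j$ because $\tr Z=\langle Z,1\rangle=0$. Hence $\gamma^{-1}Z$ is proportional to $Z$. As $\gamma$ is not scalar, $\det Z=0$.
\end{proof}

\section{Counting degenerate and balanced pairs}

For $X\ge3$ let $G(X)$ be the set of $g\in\SL(\OS)$ with $\|g\|_v\le X$ for all $v\in S$.

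\begin{Le}\label{degenerate}
For each $b\in G(X)$ there is a set of $O((\log X)^{|S|})$ lines in $K^2$ with the following property. If $(a,b)$ is degenerate and $H(a)\le H(b)$, then $b^{-1}a$ preserves one of these lines.
\end{Le}

\begin{proof}
Let $Y$ be a short vector of rank one, with kernel $K\xi$. The matrix $b^{-1}Y$ has trace and determinant zero, so its image is $K\xi$. The same holds for $a^{-1}Y$. Thus the image of $Y$ is spanned both by $b\xi$ and by $a\xi$, and $b^{-1}a$ preserves $K\xi$. Moreover
\begin{equation}\label{xi}
H(\xi)H(b\xi)=H(Y)\le N(Y)<c_0^{1/2}H(b).
\end{equation}

We count the lines satisfying \eqref{xi}. The ratio $\|b\xi\|_v/\|\xi\|_v$ equals $1$ for $v\notin S$ and lies in $[1/(2X),2X]$ for $v\in S$. Split the lines into $O((\log X)^{|S|})$ classes, in each of which these ratios vary by a factor of at most $2$.

Suppose that $\xi$ and $\xi'$ span different lines of one class. Let $(\xi,\xi')$ be the matrix with these columns. From $\det(\xi,\xi')\,b=(b\xi,b\xi')(\xi,\xi')^*$ we get
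$$
|\det(\xi,\xi')|_v\|b\|_v\le C_v\bigl(\|\xi\|_v\|b\xi\|_v\|\xi'\|_v\|b\xi'\|_v\bigr)^{1/2},
$$
with $C_v=4$ on $S$ and $C_v=1$ elsewhere. The product formula and \eqref{xi} give $H(b)<4^{|S|}c_0^{1/2}H(b)$, contrary to the choice of $c_0$. So each class contains at most one line.
\end{proof}

\begin{Le}\label{balanced}
Let $b\in G(X)$ and $t\ne\pm2$. The number of $a\in G(X)$ such that $\langle a,b\rangle=t$, $H(a)\le H(b)$ and $(a,b)$ is balanced is $O(X^\eps)$, uniformly in $b$ and $t$.
\end{Le}

\begin{proof}
We first split the matrices $a$ into classes. Within a class, $\|a\|_v$ and $\|a\wedge b\|_v$ are to be constant at every finite place, and to vary by a factor of at most $2$ at every infinite place.

These numbers are at most $X^{O(1)}$ on $S$ and at most $1$ outside $S$. Since heights are at least $1$, they are also at least $X^{-O(1)}$ on $S$. So the places of $S$ give $(\log X)^{O(1)}$ possibilities.

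Outside $S$ we have $\|a\|_v=1$. By the Cauchy--Binet formula, the Gram determinant $4-t^2$ is an integral quadratic form in the coordinates of $a\wedge b$. So the ideal of $\OS$ generated by those coordinates divides the nonzero ideal $(t^2-4)$, whose norm is $X^{O(1)}$. By the divisor bound there are $O(X^\eps)$ classes in all.

Let $\PP$ be one class. Let $A_v$ and $\Theta_v$ be the maxima of $\|a\|_v$ and $\|a\wedge b\|_v$ on it, and put
$$
\rho_v(Y)=\max\Bigl(\frac{\|Y\|_v}{A_v},\frac{\|Y\wedge b\|_v}{\Theta_v}\Bigr),\qquad
\rho(Y)=\max_{v\mid\infty}\rho_v(Y).
$$
For all but finitely many $v$ we have $\rho_v=\|\cdot\|_v$. Hence
$$
\Lambda=\{Y\in M_2(K):\rho_v(Y)\le1\text{ for all finite }v\}
$$
is a lattice of rank $4[K:\Q]$ in $M_2(K)\otimes_\Q\R$, which we equip with the norm $\rho$. The set $\PP$ lies in $\Lambda$ and in the unit ball.

Let $a\in\PP$ and $0\ne Y\in\Lambda$. Lemma \ref{norms}(a) and the equality $\sum_{v\mid\infty}n_v=1$ give
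\begin{equation}\label{key}
1\le H(Y)\le N(Y)\le6H(a)\rho(Y).
\end{equation}
In particular $\rho(Y)\ge X^{-O(1)}$.

The points of $\PP$ satisfy $\langle a,b\rangle=t$ and $\langle a,a\rangle=2$. Written in a basis of $K$ over $\Q$, these are rational equations of degree at most $2$ on $\Lambda$. So a nonzero $Y\in\Lambda$ tangent to $\PP$ at $a$ lies in $T(a,b)$. The pair is balanced and $H(a)\le H(b)$, whence $N(Y)\ge c_0^{1/2}H(a)$. By \eqref{key}, $\rho(Y)\ge c_0^{1/2}/6$.

Corollary \ref{count}, applied with a fixed power of $X$, now gives $|\PP|\ll X^\eps$. Sum over the classes and rename $\eps$.
\end{proof}

\section{Proof of Theorems 2.1 and 2.2}

Only finitely many classes have length below $2$, so let $\ell\ge2$. Take $\gamma\in\Gamma$ of length $\ell$, together with the path $(w_i)$ and the half-turn of Lemma \ref{coding}. By Lemma \ref{spec}(b), the trace $t=\tr\varphi(\gamma)$ differs from $\pm2$.

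Apply Lemma \ref{turn} to the path $(\varphi(w_i))$. It gives a cut $(i,j)$ whose pair $(a,b)$ is balanced or degenerate. Passing to the opposite cut if necessary, we may assume that $H(a)\le H(b)$. In either case the arc $g=w_i^{-1}w_j$ lies in $\mathcal G$, and $b=\varphi(g)^{-1}$. Both $a$ and $b$ are products of $O(\ell)$ elements of $\varphi(\Sigma)^{\pm1}$. They therefore lie in $G(X)$ with $X=e^{C\ell}$, for a fixed $C$.

Write $w_i=hf$ with $h\in\Gamma$ and $f\in\mathcal F$. The element $\gamma'=h^{-1}\gamma h$ represents the same conjugacy class as $\gamma$, and \eqref{pair} gives
\begin{equation}\label{recover}
\varphi(\gamma')=\varphi(f)\,b^{-1}a\,\varphi(f)^{-1}.
\end{equation}
By Lemmas \ref{coding} and \ref{spec}, the triple $(t,g,f)$ takes $O(\ell^{O(1)}e^{(\delta/2+\eps)\ell})$ values. Fix one of them and count the possible $\gamma'$.

\textbf{Case 1: the pair is balanced.} Lemma \ref{balanced} leaves $O(X^\eps)$ choices for $a$. By \eqref{recover} and Lemma \ref{spec}(a), each gives $O(1)$ elements $\gamma'$.

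\textbf{Case 2: the pair is degenerate.} By Lemma \ref{degenerate} and \eqref{recover}, $\varphi(\gamma')$ preserves one of $\ell^{O(1)}$ lines. Consider the subgroup of $\Gamma$ whose image preserves a given line. It has a finite normal subgroup with solvable quotient. So it contains no non-abelian free group and is elementary, and its loxodromic elements share an axis.

Two such elements with the same length and direction differ by an element fixing the axis pointwise. The elements of $\Gamma$ fixing the axis pointwise form a finite group, of order at most $[\Gamma:\Gamma_0]$. Hence each line accounts for $O(1)$ elements $\gamma'$.

Adding the two cases, we obtain
$$
m(\ell)\ll\ell^{O(1)}e^{(\delta/2+\eps+C\eps)\ell}.
$$
Since $\eps$ is arbitrary, Theorem \ref{main} follows. For Theorem \ref{moments}, use
$$
\sum_{\ell\le L}m(\ell)^k\le\Bigl(\max_{\ell\le L}m(\ell)\Bigr)^{k-1}\sum_{\ell\le L}m(\ell)
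$$
and the bound $O(e^{(\delta+\eps)L})$ for the last sum.\qed

\end{document}
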